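\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newenvironment{Proof}{\noindent{\em Proof:\/}}{\hfill\IEEEQED\par}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pmin}{\underline{\pi}}
\newcommand{\pmax}{\overline{\pi}}

\title{\LARGE\bf Sharp Thresholds for Distributed Nash Equilibrium Seeking in $N$-Cluster Games with Uncoordinated Step-Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an $N$-cluster game, agents cooperate inside clusters and the clusters compete. Pang and Hu showed that a gradient-tracking algorithm over directed graphs finds the Nash equilibrium (NE) at a linear rate if the agents' constant step-sizes are small and nearly equal. This paper determines how large the step-sizes may be. We first remove the condition that they be nearly equal. We then show that the largest safe common upper bound on the step-sizes has order $\chi/(n\cL^2\cT)$ when $\chi/\cL$ is small. Here $\chi$ and $\cL$ are the monotonicity and Lipschitz constants, $n$ is the number of agents, and $\cT$ is an explicit mean delay of the network. Below this order, every game and every choice of step-sizes give linear convergence, at a rate of optimal order. Above it, a quadratic game diverges. The two bounds agree up to an absolute constant on every network with doubly stochastic intra-cluster weights and no cluster larger than $2n/3$. On other networks with $N\geq2$, the constant depends only on two imbalance ratios. Finally, a local halving rule gives linear convergence from arbitrary positive step-sizes, with no knowledge of global constants and no additional communication.
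\end{abstract}

\section{Introduction}
An $N$-cluster game models competition among teams. Each team minimizes the average of its members' private costs, and these costs also depend on the decisions of the other teams. Under \textit{partial-decision information}, an agent learns the decisions of the others and the gradient of its team only through its neighbors. Such agents cannot easily agree on a step-size. It is therefore important to know how freely each of them can choose its own.

\textit{Related work:}
Continuous-time NE seeking for $N$-cluster games was studied in \cite{Ye2018}. Discrete-time gradient tracking with a common step-size converges linearly \cite{Meng,Zimmermann}, also with constraints and directed graphs \cite{NguyenCluster}. The work in \cite{PangFree} allowed one step-size per cluster. Pang and Hu \cite{PangHu} allowed one per agent, and theirs is the algorithm studied here. Their Theorem~1 bounds the largest step-size, and also requires the relative deviation of the step-sizes from their mean to be below a number that is at most $\chi/(2\sqrt n\cL)$. For coalitions whose members agree on a common decision, Wang \textit{et al.} \cite{Wang} obtained linear convergence of a different algorithm under upper bounds on the largest uncoordinated step-size. For ordinary games, conditions involving both the size and the spread of the step-sizes appear in \cite{NguyenHB,Tan}, and \cite{Tan} also proposes variants that relax them. Under diagonal dominance, the step-sizes can be chosen independently of the network \cite{NguyenRow}. In distributed optimization, a bound on the largest step-size is known to suffice \cite{Frost}. These results are sufficient conditions, and we know of no matching necessary condition that captures the dependence on the network. Global constants have been avoided by adaptive gains in continuous time \cite{YeAdaptive}, by adaptive learning rates when exact gradients are observed \cite{Hsieh}, and by diminishing step-sizes in coalition games \cite{Lei}.

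\textit{Contributions:}
We keep the assumptions of \cite{PangHu} and prove the following.
1). The algorithm of \cite{PangHu} converges linearly under one explicit bound on the norm of the step-size vector, with no condition on heterogeneity (Theorem~\ref{thm:explicit}). This region contains that of \cite[Theorem~1]{PangHu}.
2). For small $\chi/\cL$, we find the order of the step-size threshold in $\chi$, $\cL$, $n$ and the network, and the order of the convergence rate (Theorem~\ref{thm:sharp}). This is the main result. The threshold depends on an \textit{average} delay, even for nonlinear games. The reason is that the delay between two agents is, up to a controlled remainder, a sender's term plus a receiver's term, and both terms can be removed by shifts in time.
3). If each agent halves its step-size when a local test fails, then all positive initial step-sizes give linear convergence, and the step-sizes become constant in finite time (Theorem~\ref{thm:free}).

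Several tools are borrowed. The Lyapunov function weighted by inverse step-sizes is classical in the study of adjustment speeds \cite{Arrow}. Small-gain estimates in exponentially weighted norms were used for gradient tracking in \cite{Nedic}. Our shifted sequences are in the spirit of perturbed iterate analysis \cite{Mania}, and the standard identities for hitting times are from \cite{AldousFill}.

\textit{Notations:}
The Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, the spectral radius is $\rho(\cdot)$, and $\one$ is a vector of ones. We write $a^+=\max\{a,0\}$ and $\Delta z_t=z_{t+1}-z_t$. The letter $C$ denotes a constant that is independent of time, may depend on all other data, and may change between lines. Constants in $O(\cdot)$ depend only on the network and on the parameters fixed in the statement being proved.

\section{Problem Statement}
The agents $1,\ldots,n$, with $n\geq2$, are partitioned into clusters $\cV^1,\ldots,\cV^N$ of sizes $n_1,\ldots,n_N$. Let $n_M=\max_in_i$. Agent $j$ controls $x_j\in\mathbb R$ and has a cost $J_j:\mathbb R^n\to\mathbb R$. Cluster $i$ has decision $x^i=(x_j)_{j\in\cV^i}$ and cost $J^i=n_i^{-1}\sum_{j\in\cV^i}J_j$.

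\begin{Definition}
A point $x^*$ is an NE if, for every $i$, $x^{i*}$ minimizes $J^i$ when the other clusters' decisions are held at $x^*$.
\end{Definition}

Gradients are exchanged inside cluster $i$ with weights $A^i=[a_{jl}]_{j,l\in\cV^i}$. Decisions are exchanged among all agents with weights $\bar A=[\bar a_{pl}]$.

\begin{Assumption}\label{as:low}
Each $A^i$ is column stochastic and irreducible, with positive diagonal.
\end{Assumption}
\begin{Assumption}
$\bar A$ is row stochastic and irreducible, with positive diagonal.
\end{Assumption}

Let $(\pi_j)_{j\in\cV^i}$ be the positive right eigenvector of $A^i$ for the eigenvalue $1$, scaled to have average $1$. Put $\pmin=\min_j\pi_j\leq1$ and $\pmax=\max_j\pi_j\geq1$. In a formula concerning an agent $q\in\cV^i$, we write $A$ for $A^i$ and $\av_j$ for the average over $j\in\cV^i$. The powers $A^s$ converge geometrically to $A_\infty$, where $[A_\infty]_{qj}=\pi_q/n_i$.

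\begin{Assumption}\label{as:lip}
For $j,q\in\cV^i$, the cost $J_j$ is convex and continuously differentiable in $x^i$, and its partial derivative $\nabla_qJ_j$ is $\cL$-Lipschitz on $\mathbb R^n$.
\end{Assumption}

The game mapping $F$ has components $F_q=\av_j\nabla_qJ_j$.

\begin{Assumption}\label{as:mon}
There is $\chi>0$ with $\langle F(x)-F(x'),x-x'\rangle\geq\chi\|x-x'\|^2$ for all $x,x'$.
\end{Assumption}

\begin{Remark}
Assumptions~\ref{as:low}--\ref{as:mon} are in force throughout. They imply that $\chi\leq\cL$ and that the unique NE is the unique zero of $F$. Our convergence proofs do not use convexity of the individual costs. Our counterexamples satisfy it.
\end{Remark}

\section{Algorithm}
Agent $p$ keeps an estimate $y^p=(y_{pr})_{r=1}^n$ of $x$, and a tracker $g_{pq}$ for each $q$ in its cluster. With $\phi_{jq,t}=\nabla_qJ_j(y^j_t)$, the algorithm of \cite{PangHu} is
\begin{subequations}\label{eq:alg}
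\begin{align}
y_{pr,t+1}&=\sum_{l=1}^n\bar a_{pl}y_{lr,t}+\delta_p\bar a_{pr}(x_{r,t}-y_{pr,t}),\\
x_{q,t+1}&=x_{q,t}-\gamma_qg_{qq,t},\label{eq:algx}\\
g_{jq,t+1}&=\sum_{l\in\cV^i}a_{jl}g_{lq,t}+\Delta\phi_{jq,t},\qquad j,q\in\cV^i.\label{eq:algg}
\end{align}
\end{subequations}
The values $x_0$ and $y^p_0$ are arbitrary, and $g_{jq,0}=\phi_{jq,0}$. As in \cite{PangHu}, $\gamma_q>0$, $\delta_p>0$, and $\delta_p\bar a_{pr}<2\bar a_{pp}$ for all $p,r$. Taking $r=p$ shows that $\delta_p<2$. By the \textit{network} we mean the partition together with the $A^i$, $\bar A$ and the $\delta_p$.

The effective step-sizes are $d_q=\pi_q\gamma_q$. Write $d=(d_q)$, $D=\operatorname{diag}(d)$, $d_m=\min_qd_q$ and $d_M=\max_qd_q$.

\begin{Definition}
The threshold $\gamma^*(\chi,\cL)$ of a network is the supremum of those $\gamma$ for which \eqref{eq:alg} gives $x_t\to x^*$ for all $\gamma_1,\ldots,\gamma_n\in(0,\gamma]$, all initial values, and all games satisfying Assumptions~\ref{as:lip} and \ref{as:mon} with constants $\cL$ and $\chi$.
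\end{Definition}

We also consider a variant in which agent $q$ uses $\gamma_{q,t}=2^{-m_{q,t}}\gamma_q$ in \eqref{eq:algx}, where $m_{q,0}=0$ and
\begin{equation}\label{eq:rule}
m_{q,t+1}=\begin{cases}m_{q,t}+1&\text{if }|g_{qq,t}|>\exp\big(m_{q,t}^2-4^{-m_{q,t}}t\big),\\ m_{q,t}&\text{otherwise.}\end{cases}
\end{equation}
The test uses only the agent's own tracker and counters. Step-sizes are constant unless stated otherwise.

\section{Convergence Analysis}
In the proofs we translate so that $x^*=0$. Then $|F_q(x)|\leq\cL\|x\|$. Define
\[
u_t=\Delta x_t,\qquad v_{q,t}=g_{qq,t}/\pi_q,\qquad \varepsilon_t=v_t-F(x_t),
\]
so that $u_t=-Dv_t$. Let $y_{r,t}$, $g_{q,t}$ and $\phi_{q,t}$ be the vectors obtained by stacking over the first index. The estimation and tracking errors are $e_{r,t}=y_{r,t}-\one x_{r,t}$ and $\tilde g_{q,t}=(I-A_\infty)g_{q,t}$. With $W_r=\bar A-\operatorname{diag}(\delta_1\bar a_{1r},\ldots,\delta_n\bar a_{nr})$, the updates give
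\begin{gather}
e_{r,t+1}=W_re_{r,t}-\one u_{r,t},\qquad \Delta y_{r,t}=(W_r-I)e_{r,t},\label{eq:e}\\
\tilde g_{q,t+1}=(A-A_\infty)\tilde g_{q,t}+(I-A_\infty)\Delta\phi_{q,t},\qquad
v_{q,t}=\tilde g_{qq,t}/\pi_q+\av_j\phi_{jq,t}.\label{eq:g}
\end{gather}
The last identity uses $A_\infty g_{q,t}=A_\infty\phi_{q,t}$, which holds by induction. Entrywise $|W_r|\leq\bar A$, with strict inequality at $(r,r)$, so $\rho(W_r)<1$ by the Perron--Frobenius theorem. Let $\lambda_0<1$ be the largest spectral radius among the matrices $W_r$ and $A^i-A^i_\infty$.

For $q,j\in\cV^i$, put $\kappa_{qj,s}=n_i[A^s]_{qj}/\pi_q-1$. Solving \eqref{eq:algg} gives
\begin{equation}\label{eq:v}
v_{q,t}=\av_j\Big[\phi_{jq,t}+\kappa_{qj,t}\phi_{jq,0}+\sum_{s=0}^{t-1}\kappa_{qj,s}\Delta\phi_{jq,t-1-s}\Big].
\end{equation}

Two network quantities appear in our results. The first is the \textit{gain} $\Theta(\lambda)=\Theta_1+\Theta_2\Theta_3$, where
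\[
\Theta_1=\max_{j,r}\sum_{s\geq0}\frac{|[W_r^s\one]_j|}{\lambda^{s+1}},\quad
\Theta_2=\max_{j,r}\sum_{s\geq0}\frac{|[W_r^s(I-W_r)\one]_j|}{\lambda^{s+1}},\quad
\Theta_3=\max_q\av_j\sum_{s\geq0}\frac{|\kappa_{qj,s}|}{\lambda^{s+1}}.
\]
It is finite and continuous for $\lambda\in(\lambda_0,1]$. The second is the \textit{mean delay} $\cT=\bar\tau+\bar\sigma$, where
\begin{equation}\label{eq:delays}
\tau_{jr}=[(I-W_r)^{-1}\one]_j,\quad \sigma_{qj}=-\sum_{s\geq0}\kappa_{qj,s},\quad
\bar\tau=\frac1{n^2}\sum_{j,r}\tau_{jr},\quad \bar\sigma=\frac1n\sum_q\av_j|\sigma_{qj}|.
\end{equation}
If $x_r$ moves at constant speed, then $y_{jr}$ eventually lags it by $\tau_{jr}$ steps. Likewise, $\sigma_{qj}$ is the lag with which the gradient of $j$ enters the tracker of $q$. It may be negative, and $A\pi=\pi$ gives
\begin{equation}\label{eq:zero}
\av_j\pi_j\sigma_{qj}=0.
\end{equation}

\subsection{Auxiliary Results}
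The first two lemmas lead to Theorems~\ref{thm:explicit} and \ref{thm:free}, and they allow the step-sizes to vary in time.

\begin{Lemma}\label{lem:gain}
Let $\lambda\in(\lambda_0,1]$, $w_0=1$ and $0<w_{t+1}\leq w_t/\lambda$. Put $\|z\|_w^2=\sum_{t=0}^Tw_t^2\|z_t\|^2$. Then, for each $q$,
\[
\|\varepsilon_q\|_w\leq\cL\Theta(\lambda)\|u\|_w+C,
\]
where $C$ depends on neither $T$ nor $w$.
\end{Lemma}
\begin{Proof}
Since $w_t\leq\lambda^{-s-1}w_{t-1-s}$, the sequence $t\mapsto\sum_{s<t}k_sz_{t-1-s}$ has norm at most $\|z\|_w\sum_s\lambda^{-s-1}|k_s|$. By \eqref{eq:e},
\[
e_{r,t}=W_r^te_{r,0}-\sum_{s<t}W_r^s\one\,u_{r,t-1-s}.
\]
The terms due to initial values have bounded norm, because $w_t\leq\lambda^{-t}$ and $\lambda>\lambda_0$. Summing squares over $r$, we obtain for each $j$
\[
\|y^j-x\|_w\leq\Theta_1\|u\|_w+C,\qquad \|\Delta y^j\|_w\leq\Theta_2\|u\|_w+C.
\]
Now subtract $F_q(x_t)$ from \eqref{eq:v}, and use $|\phi_{jq,t}-\nabla_qJ_j(x_t)|\leq\cL\|y^j_t-x_t\|$ and $|\Delta\phi_{jq,t}|\leq\cL\|\Delta y^j_t\|$.
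\end{Proof}

\begin{Lemma}\label{lem:decay}
Suppose that $d_{q,t+1}\in\{d_{q,t},d_{q,t}/2\}$, and let $k_t=\sum_q\log_2(d_{q,0}/d_{q,t})$. Suppose that $\lambda\in(\lambda_0,1)$ and a positive vector $\bar d$ satisfy
\begin{equation}\label{eq:hyp}
\|\bar d\|\leq\frac{\chi}{3\sqrt n\cL^2\Theta(\lambda)},\qquad
\sum_q\ \sum_{t:\,d_{q,t}>\bar d_q}\lambda^{-2t}v_{q,t}^2<\infty.
\end{equation}
Then $\|x_T\|^2+\|v_T\|^2\leq C\,2^{k_T}\mu_T^T$ for all $T$, where $\mu_T=\max\{\lambda^2,1-\frac\chi5\min_qd_{q,T}\}$.
\end{Lemma}
\begin{Proof}
Fix $T$, and put $\mu=\mu_T$ and $w_t^2=2^{-k_t}\mu^{-t}$. These weights are admissible in Lemma~\ref{lem:gain}. Let $X=\|x\|_w$ and $Y=\max_q\|v_q\|_w$. Separating the times at which $d_{q,t}>\bar d_q$ gives
\[
\|u\|_w\leq\|\bar d\|Y+C,\qquad \sum_{t\leq T}w_t^2v_t^\top D_tv_t\leq\sqrt n\|\bar d\|Y^2+C.
\]
By Lemma~\ref{lem:gain}, $\|\varepsilon_q\|_w\leq\chi Y/(3\sqrt n\cL)+C$. Hence $Y\leq\cL X+Y/3+C$, that is, $Y\leq\frac32\cL X+C$. As $\Theta\geq1$, it follows that
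\begin{equation}\label{eq:two}
\|\varepsilon\|_w\leq\tfrac12\chi X+C,\qquad \sum_{t\leq T}w_t^2v_t^\top D_tv_t\leq\tfrac34\chi X^2+C(X+1).
\end{equation}
Let $V_t=x_t^\top D_t^{-1}x_t$. For $t\leq T$ we have $(1-\mu)V_t\leq\frac\chi5\|x_t\|^2$. Assumption~\ref{as:mon} therefore yields
\[
x_{t+1}^\top D_t^{-1}x_{t+1}=V_t-2\langle x_t,v_t\rangle+v_t^\top D_tv_t
\leq\mu V_t-\tfrac95\chi\|x_t\|^2+2\|x_t\|\|\varepsilon_t\|+v_t^\top D_tv_t.
\]
After multiplication by $w_t^2$, the left side is at least $\mu w_{t+1}^2V_{t+1}$. Summing over $t\leq T$ and using \eqref{eq:two}, we get $\frac95\chi X^2\leq\frac74\chi X^2+C(X+1)$. Thus $X$ and $Y$ are bounded independently of $T$. The terms with $t=T$ give the claim.
\end{Proof}

The remaining lemmas lead to Theorem~\ref{thm:sharp}. We first show that, for small step-sizes, the estimates act as delayed copies of the decisions. Let $\epsilon=\cL d_M$ and $\tau_r=(\tau_{jr})_j$.

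\begin{Lemma}\label{lem:slow}
There are $\epsilon_1>0$ and $\theta_1<1$, depending only on the network, with the following property. If $\epsilon\leq\epsilon_1$, then each trajectory either obeys $\|x_t\|\leq C\theta_1^t$, or obeys, for all $q,r$ and all large $t$,
\begin{align}
\|e_{r,t}\|+(\|\tilde g_{q,t}\|+\|\varepsilon_t\|)/\cL+\|u_t\|&=O(\epsilon\|x_t\|),\label{eq:first}\\
\|\Delta u_t\|+\|e_{r,t}+\tau_ru_{r,t}\|&=O(\epsilon^2\|x_t\|).\label{eq:second}
\end{align}
\end{Lemma}
\begin{Proof}
For each of the matrices $W_r$ and $A^i-A^i_\infty$, choose a norm in which it is a contraction. We write $|\cdot|_*$ for all of these norms. Put
\[
\eta_t=\sum_r|e_{r,t}|_*+\frac c{\cL}\sum_q|\tilde g_{q,t}|_*.
\]
By \eqref{eq:e}, $\Delta\phi_{q,t}=O(\cL\sum_r|e_{r,t}|_*)$. For a small network constant $c>0$, \eqref{eq:e} and \eqref{eq:g} thus give $\eta_{t+1}\leq\theta\eta_t+O(\|u_t\|)$, where $\theta<1$ exceeds all the contraction factors. Also $\varepsilon_t=O(\cL\eta_t)$ by \eqref{eq:g}. So there is a network constant $c_1$ with
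\[
\|u_t\|\leq c_1\epsilon(\|x_t\|+\eta_t),\qquad \eta_{t+1}\leq\theta\eta_t+c_1\epsilon(\|x_t\|+\eta_t).
\]
Take $\epsilon_1=(1-\theta)/(4c_1)$ and $\theta_1=(1+\theta)/2$. If $\eta_t>\|x_t\|$ for all $t$, then $\eta_{t+1}\leq\theta_1\eta_t$ and the first alternative holds.

Otherwise $\eta_t\leq\|x_t\|$ at some time. Then $\eta_{t+1}\leq\theta_1\|x_t\|\leq\|x_{t+1}\|$, so the inequality persists. If $x_t=0$ at that time, the state stays at equilibrium and the first alternative holds. If not, dividing by $\|x_{t+1}\|\geq\theta_1\|x_t\|>0$ shows that, for any nonnegative sequence $\zeta_t$,
\begin{equation}\label{eq:principle}
\zeta_{t+1}\leq\theta\zeta_t+b\|x_t\|\ \text{ for large }t
\quad\Longrightarrow\quad \limsup_t\frac{\zeta_t}{\|x_t\|}\leq\frac b{\theta_1-\theta}.
\end{equation}
Taking $\zeta_t=\eta_t$ proves \eqref{eq:first}. It follows that $\Delta u_t=-D(F(x_{t+1})-F(x_t)+\Delta\varepsilon_t)=O(\epsilon^2\|x_t\|)$. Since $\tau_r=W_r\tau_r+\one$,
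\[
e_{r,t+1}+\tau_ru_{r,t+1}=W_r(e_{r,t}+\tau_ru_{r,t})+\tau_r\Delta u_{r,t}.
\]
A second use of \eqref{eq:principle} proves \eqref{eq:second}.
\end{Proof}

Next, we remove the parts of the delay that depend only on the receiver or only on the sender.

\begin{Lemma}\label{lem:stable}
Fix a decomposition $\tau_{jr}=\alpha_j+\beta_r+R_{jr}$ with nonnegative integers $\alpha_j$, and put
\begin{equation}\label{eq:K}
K=\frac n2+n\bar\sigma+\sum_j\alpha_j+\sum_r|\beta_r|+\|R\|_F.
\end{equation}
Fix $0<k<k'<1$. If $\chi/\cL$ is small enough in terms of these data and the network, then $d_M\leq k\chi/(\cL^2K)$ implies
\[
\|x_t\|^2\leq C\big(1-2(1-k')\chi d_m\big)^t.
\]
\end{Lemma}
\begin{Proof}
We have $\chi d_m\leq\epsilon=O(\chi/\cL)$, so the first alternative of Lemma~\ref{lem:slow} implies the claim. Assume the second, and let $t$ be large. Put
\[
f_{jq}(x)=\nabla_qJ_j(x)-\nabla_qJ_j(0),\qquad \psi_{jq,t}=f_{jq}(y^j_t),\qquad z_{r,t}=x_{r,t}-\beta_ru_{r,t}.
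\]
Then $\av_jf_{jq}=F_q$ and $|f_{jq}(x)|\leq\cL\|x\|$. By \eqref{eq:first}, for bounded $s$ the vectors $y^j_t$, $x_{t-s}$ and $z_{t-s}$ have norm $(1+O(\epsilon))\|x_t\|$, and
\begin{equation}\label{eq:ur}
|u_{r,t}|\leq\epsilon(1+O(\epsilon))\|x_t\|.
\end{equation}

\textit{Estimation error.} By \eqref{eq:second}, $z_{t-s}=z_t-su_t+O(\epsilon^2\|x_t\|)$ for bounded $s$, and hence
\[
y_{jr,t}-z_{r,t-\alpha_j}=-R_{jr}u_{r,t}+O(\epsilon^2\|x_t\|).
\]
Let $\xi_{q,t}=\av_j[\psi_{jq,t}-f_{jq}(z_{t-\alpha_j})]$, and let $R_j$ be row $j$ of $R$. Jensen's inequality gives $\sum_q(\av_j\|R_j\|)^2\leq\|R\|_F^2$. With \eqref{eq:ur}, we obtain
\begin{equation}\label{eq:xi}
\|\xi_t\|\leq\cL\epsilon(\|R\|_F+O(\epsilon))\|x_t\|.
\end{equation}

\textit{Tracking error.} The matrix $Z=\sum_{s\geq0}(A^s-A_\infty)$ satisfies $Z(I-A)=I-A_\infty$, $ZA_\infty=0$ and $Z_{qj}/\pi_q=-\sigma_{qj}/n_i$. Multiplying $\Delta g_{q,t}=-(I-A)g_{q,t}+\Delta\psi_{q,t}$ by $Z$ gives $\tilde g_{q,t}=Z(\Delta\psi_{q,t}-\Delta\tilde g_{q,t})$. Define
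\[
S_{q,t}=\frac{[Z(\psi_{q,t}-\tilde g_{q,t})]_q}{\pi_q}-\av_j\sum_{s=1}^{\alpha_j}f_{jq}(z_{t-s}).
\]
Then $\Delta S_{q,t}=\tilde g_{qq,t}/\pi_q+\av_jf_{jq}(z_{t-\alpha_j})-F_q(z_t)$. By \eqref{eq:g} and \eqref{eq:first},
\[
v_t=F(z_t)+\xi_t+\Delta S_t,\qquad |S_{q,t}|\leq\cL\big(\av_j(|\sigma_{qj}|+\alpha_j)+O(\epsilon)\big)\|x_t\|.
\]

\textit{Gap to the NE.} The sequence $\tilde x_t=x_t+DS_t$ has norm $(1+O(\epsilon))\|x_t\|$ and obeys $\tilde x_{t+1}=\tilde x_t-D(F(z_t)+\xi_t)$. Moreover, by \eqref{eq:ur},
\begin{equation}\label{eq:l1}
\|\tilde x_t-z_t\|_1\leq\epsilon\Big(n\bar\sigma+\sum_j\alpha_j+\sum_r|\beta_r|+O(\epsilon)\Big)\|x_t\|.
\end{equation}
Let $V_t=\tilde x_t^\top D^{-1}\tilde x_t$. We apply Assumption~\ref{as:mon} at $z_t$, and then use \eqref{eq:xi}, \eqref{eq:l1} and $\|F(z_t)\|_\infty\leq\cL\|z_t\|$:
\begin{align*}
\Delta V_t&\leq-2\chi\|z_t\|^2+2\|\tilde x_t-z_t\|_1\|F(z_t)\|_\infty+2\|\tilde x_t\|\|\xi_t\|+d_M\|F(z_t)+\xi_t\|^2\\
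&\leq-2\big[\chi(1-O(\epsilon))-\cL\epsilon(K+O(\epsilon))\big]\|\tilde x_t\|^2.
\end{align*}
Since $\cL\epsilon K\leq k\chi$, the bracket is at least $(1-k')\chi$ when $\chi/\cL$ is small. The inequality $\|\tilde x_t\|^2\geq d_mV_t$ finishes the proof.
\end{Proof}

We now construct divergent games. A \textit{split} is a partition of the agents into two nonempty unions of clusters $P$ and $Q$. For an $n\times n$ array $\Omega$, let $\Omega^\times$ be its average over $(P\times Q)\cup(Q\times P)$.

\begin{Lemma}\label{lem:unstable}
Fix a split. For $q,j$ in the same cluster, fix numbers $\ell_{qj}$ with $|\ell_{qj}|\leq\bar\ell$ and $\av_j\ell_{qj}=1$. Put
\[
\Omega_{qr}=\av_j\ell_{qj}(\sigma_{qj}+\tau_{jr}),\qquad K'=\min\{|P|,|Q|\}\,(\Omega^\times+\tfrac12)/\bar\ell^2,
\]
and assume $K'>0$. Fix $k>1$. For all sufficiently small $\chi/\cL$, some quadratic game satisfying Assumptions~\ref{as:lip} and \ref{as:mon} has an unbounded trajectory $x_t$ when every $d_q$ equals $k\chi/(\cL^2K')$.
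\end{Lemma}
\begin{Proof}
Rescale the costs and step-sizes so that $\cL=1$. Write $a$ for the common value of the $d_q$. Then $\chi=\varkappa a$ with $\varkappa=K'/k$, and we let $a\to0$. By the definition of $K'$, we can fix $b>0$ such that $\omega=b\sqrt{|P||Q|}$ satisfies
\[
b^2\bar\ell^2\max\{|P|,|Q|\}<1,\qquad \omega^2(\Omega^\times+\tfrac12)>\varkappa.
\]
Let $B=b(\one_P\one_Q^\top-\one_Q\one_P^\top)$, where $\one_P,\one_Q$ are indicator vectors, and define
\[
J_j(x)=\sum_{q\in\cV^i}\Big(\frac\chi2x_q^2+\ell_{qj}x_q[Bx]_q\Big),\qquad j\in\cV^i.
\]
Here $[Bx]_q$ does not depend on $x^i$. Hence $J_j$ is convex in $x^i$, and $\nabla_qJ_j=\chi x_q+\ell_{qj}[Bx]_q$ is $1$-Lipschitz for small $a$. Since $F(x)=\chi x+Bx$ and $B$ is skew-symmetric, Assumption~\ref{as:mon} holds.

Start from $y^p_0=0$, so that $g_{q,0}=\phi_{q,0}=0$. Suppose that $x_t$ is bounded for every $x_0$. Then $\hat x(z)=\sum_tx_tz^{-t}$ converges for $|z|>1$. Transforming \eqref{eq:alg} and \eqref{eq:v} gives
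\begin{equation}\label{eq:char}
\big((z-1)I+aM(z)\big)\hat x(z)=zx_0,\qquad M_{qr}(z)=\av_j\hat G_{qj}(z)(\chi I_{qr}+\ell_{qj}B_{qr})\hat H_{jr}(z),
\end{equation}
where
\[
\hat G_{qj}(z)=1+(z-1)\sum_{s\geq0}\kappa_{qj,s}z^{-s-1},\qquad \hat H_{jr}(z)=1-(z-1)[(zI-W_r)^{-1}\one]_j.
\]
As $x_0$ is arbitrary, $(z-1)I+aM(z)$ is invertible whenever $|z|>1$.

The functions $\hat G_{qj}$ and $\hat H_{jr}$ are analytic at $1$, with value $1$ and derivatives $-\sigma_{qj}$ and $-\tau_{jr}$. Writing $\circ$ for the entrywise product, we have for bounded $\zeta$
\[
M(1+a\zeta)=B+a(\varkappa I-\zeta B\circ\Omega)+O(a^2).
\]
The normal matrix $B$ has the simple eigenvalue $\ii\omega$, with unit eigenvector $p=\one_P/\sqrt{2|P|}+\ii\one_Q/\sqrt{2|Q|}$. Direct computation gives $\bar p^\top(B\circ\Omega)p=\ii\omega\Omega^\times$. So $M(1+a\zeta)$ has an eigenvalue
\[
\Lambda(\zeta,a)=\ii\omega+a(\varkappa-\ii\omega\zeta\Omega^\times)+O(a^2),
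\]
analytic near $(-\ii\omega,0)$. By the implicit function theorem, $\zeta+\Lambda(\zeta,a)=0$ has a solution $\zeta=-\ii\omega+a(\omega^2\Omega^\times-\varkappa)+O(a^2)$. At $z=1+a\zeta$ the matrix in \eqref{eq:char} is singular, while
\[
|z|^2=1+2a^2\big(\omega^2(\Omega^\times+\tfrac12)-\varkappa\big)+O(a^3)>1
\]
for small $a$. This is a contradiction.
\end{Proof}

The last lemma compares both $K$ and $K'$ with $n\cT$. It needs no symmetry or regularity of the graph.

\begin{Lemma}\label{lem:delay}
On every network, $\tau_{jr}\geq1/2$ for all $j,r$, and the following hold.
\begin{enumerate}
\item[(a)] Some decomposition in Lemma~\ref{lem:stable} has $K\leq8e^{10}n\cT$.
\item[(b)] If a split has $|P|,|Q|\geq\vartheta n$, then $\bar\tau\leq4e^{40/\vartheta}\tau^\times$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
The argument uses hitting times and is given in Appendix~A.
\end{Proof}

\subsection{Main Results}
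We begin with a condition that is valid for all $\chi$ and $\cL$.

\begin{Theorem}\label{thm:explicit}
Let $\lambda\in(\lambda_0,1)$, and suppose that $\|d\|\leq\chi/(3\sqrt n\cL^2\Theta(\lambda))$. Then \eqref{eq:alg} satisfies
\[
\|x_t-x^*\|^2+\sum_r\|e_{r,t}\|^2+\sum_q\|\tilde g_{q,t}\|^2\leq C\max\{\lambda^2,1-\chi d_m/5\}^t.
\]
In particular, whatever the ratios between the step-sizes, convergence is linear if
\begin{equation}\label{eq:box}
0<\gamma_q<\frac{\chi}{3\pmax\,n\cL^2\Theta(1)}\qquad\text{for all }q.
\end{equation}
\end{Theorem}
\begin{Proof}
Lemma~\ref{lem:decay} with $\bar d=d$ and $k_t=0$ bounds $x_t$ and $u_t$. Since $\lambda>\lambda_0$, the recursions \eqref{eq:e} and \eqref{eq:g} pass the bound to $e_{r,t}$ and then to $\tilde g_{q,t}$. Under \eqref{eq:box}, the hypothesis holds for $\lambda$ close to $1$, by continuity of $\Theta$.
\end{Proof}

\begin{Remark}\label{rem:compare}
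Every step-size vector admitted by \cite[Theorem~1]{PangHu} satisfies \eqref{eq:box}. In fact, the upper bound in \eqref{eq:box} is at least $\sqrt{2n/3}$ times the one given there; see Appendix~B.
\end{Remark}

The next theorem gives the order of the threshold and of the rate.

\begin{Theorem}\label{thm:sharp}
Let $c_0=e^{-10}/24$. For every network there is $\epsilon_0>0$ such that the following hold whenever $\chi/\cL\leq\epsilon_0$.
\begin{enumerate}
\item[(a)] If $d_M\leq c_0\chi/(n\cL^2\cT)$, then $\|x_t-x^*\|^2\leq C(1-\chi d_m)^t$ for every game and all initial values.
\item[(b)] For any such step-sizes, some game and initial values give $\limsup_t\|x_t-x^*\|^{2/t}\geq1-3\chi d_m$.
\item[(c)] Let $N\geq2$, and let $\Gamma$ be an upper bound on both $\pmax/\pmin$ and $n/(n-n_M)$. There is $C_\Gamma$, depending only on $\Gamma$, such that
\begin{equation}\label{eq:sharp}
\frac{c_0}{\Gamma}\,\frac{\chi}{n\cL^2\cT}\ \leq\ \gamma^*(\chi,\cL)\ \leq\ C_\Gamma\,\frac{\chi}{n\cL^2\cT}.
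\end{equation}
\end{enumerate}
If the $A^i$ are doubly stochastic and $n_M\leq2n/3$, one may take $\Gamma=3$. The constants in \eqref{eq:sharp} are then absolute.
\end{Theorem}
\begin{Proof}
(a) Apply Lemma~\ref{lem:stable} with $k=1/3$, $k'=1/2$ and the decomposition of Lemma~\ref{lem:delay}(a).

(b) Take $J_j=\frac\chi2\|x^i\|^2$ for $j\in\cV^i$, with $y^p_0=0$ and $x_0=\one$. Let $d_q=d_m$. The coordinates decouple, and as in \eqref{eq:char},
\[
\big(z-1+\chi d_m\av_j\hat G_{qj}(z)\hat H_{jq}(z)\big)\hat x_q(z)=z
\]
for $|z|>\max\{\lambda_0,\limsup_t\|x_t\|^{1/t}\}$. The first factor vanishes at a point $z=1-\chi d_m+O(\chi^2d_m^2)$, which therefore lies outside this region. Since $\chi d_m=O(\epsilon_0^2)$, the claim follows for small $\epsilon_0$.

(c) The lower bound follows from (a) and $\pmax\leq\Gamma$. For the upper bound we first choose a split. If $n_M\geq n/3$, let $P$ be a largest cluster. Otherwise add clusters to $P$ until $|P|\geq n/3$. In both cases $|P|,|Q|\geq\vartheta n$ with $\vartheta=\min\{1/3,1/\Gamma\}$.

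Let $s_{qj}=1$ if $\sigma_{qj}>0$, and $s_{qj}=0$ otherwise. Put
\[
\ell_{qj}=\tfrac12s_{qj}+\big(1-\tfrac12\av_ls_{ql}\big)\pi_j.
\]
Then $\av_j\ell_{qj}=1$ and $\pmin/2\leq\ell_{qj}\leq3\pmax/2$. By \eqref{eq:zero},
\[
\av_j\ell_{qj}\sigma_{qj}=\tfrac12\av_j\sigma_{qj}^+,\qquad \av_j|\sigma_{qj}|\leq(1+\Gamma)\av_j\sigma_{qj}^+.
\]
Each row has total weight at least $1/(2n)$ in the average $\Omega^\times$. Also, $P$ and $Q$ are unions of clusters, so averaging the rows of $\tau$ within clusters leaves $\tau^\times$ unchanged. Hence
\[
\Omega^\times\geq\frac{\bar\sigma}{4(1+\Gamma)}+\frac{\tau^\times}{2\Gamma}.
\]
Lemma~\ref{lem:delay}(b) now gives $K'\geq c_\Gamma n\cT$, with $c_\Gamma>0$ depending only on $\Gamma$. By Lemma~\ref{lem:unstable} with $k=2$, some game diverges for
\[
\gamma_q=\frac{2\chi}{\pi_q\cL^2K'}\leq\frac{2\Gamma}{c_\Gamma}\,\frac{\chi}{n\cL^2\cT},
\]
which proves the upper bound.
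\end{Proof}

\begin{Remark}
The hypothesis $N\geq2$ in (c) is necessary. If $N=1$, then $F=\nabla J^1$ is $\sqrt n\cL$-Lipschitz, so
\[
J^1(x_{t+1})\leq J^1(x_t)-\big(d_M^{-1}-\tfrac12\sqrt n\cL\big)\|u_t\|^2+\|\varepsilon_t\|\|u_t\|.
\]
Sum this and apply Lemma~\ref{lem:gain} with $w_t=1$. If $d_M\sqrt n\cL(\Theta(1)+\frac12)<1$, then $u_t$, $\varepsilon_t$ and $F(x_t)$ are square summable. Thus $\gamma^*$ does not tend to zero with $\chi$.
\end{Remark}

By Theorem~\ref{thm:sharp}(c), no interval of constant step-sizes is safe without information about the game. Finitely many local changes remove this need.

\begin{Theorem}\label{thm:free}
Run \eqref{eq:alg} with the rule \eqref{eq:rule}, from arbitrary $\gamma_1,\ldots,\gamma_n>0$. For every network, every game and all initial values, each agent changes its step-size finitely many times, and $x_t$ and all $y^p_t$ converge linearly to $x^*$.
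\end{Theorem}
\begin{Proof}
If the counter of agent $q$ stops at a value $m$, then $|v_{q,t}|\leq C\exp(-4^{-m}t)$. Choose $\lambda\in(\lambda_0,1)$ larger than $\exp(-4^{-m})$ for every such agent. Then choose a positive $\bar d$ that satisfies the first condition in \eqref{eq:hyp}. An agent whose counter does not stop has $d_{q,t}>\bar d_q$ only finitely often. So the second condition in \eqref{eq:hyp} holds too.

Let $M_t=\max_qm_{q,t}$. Then $k_t\leq nM_t$ and $d_{q,t}\geq2^{-M_t}d_{q,0}$. By Lemma~\ref{lem:decay}, there are $C,c>0$ such that
\begin{equation}\label{eq:env}
\|x_t\|+\max_q|g_{qq,t}|\leq\exp\big(C+nM_t-c\,2^{-M_t}t\big)\qquad\text{for all }t.
\end{equation}
If $M_{t+1}>M_t$, an agent with counter $M_t$ fails its test at time $t$. Hence
\[
M_t^2-4^{-M_t}t<C+nM_t-c\,2^{-M_t}t.
\]
This is impossible once $2^{-M_t}\leq c$ and $M_t^2\geq C+nM_t$. So $M_t$ is bounded, and \eqref{eq:env} gives linear convergence of $x_t$. The estimates follow by \eqref{eq:e}.
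\end{Proof}

\section{Numerical Examples}
The absolute constants in Theorem~\ref{thm:sharp} are far from optimized. On a given network, Lemmas~\ref{lem:stable} and \ref{lem:unstable} can give much closer bounds. We evaluate two cases in closed form.

\subsection{Complete Graphs}
Take two clusters of size $n/2$, uniform weights on complete graphs at both levels, and $\delta_p=1$. Then $W_r\one=(1-1/n)\one$, so $\tau_{jr}=n$. Also $\bar\sigma<2$ and $\Theta(1)\leq n+2$. Lemma~\ref{lem:stable} with $\alpha_j=0$, $\beta_r=n$, and Lemma~\ref{lem:unstable} with $\ell_{qj}=1$, give
\[
\frac1{n(n+5/2)}\leq\liminf_{\chi/\cL\to0}\frac{\cL^2\gamma^*}{\chi}\leq\limsup_{\chi/\cL\to0}\frac{\cL^2\gamma^*}{\chi}\leq\frac2{n(n+1/2)}.
\]
In comparison, the bound $\gamma_1^*$ of \cite[Theorem~1]{PangHu} is at most $\chi/(3n^4\cL^2)$ here. For $n=12$, in units of $\chi/\cL^2$, that bound is at most $1/62208$. Theorem~\ref{thm:explicit} allows all step-sizes below $1/504$, and the threshold lies asymptotically between $1/174$ and $1/75$.

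\subsection{Influence of the Graph}
Let $\bar A$ be doubly stochastic. Let $\bar h$ be the mean hitting time of its Markov chain over all ordered pairs of states, which is Kemeny's constant. Summing the entries of $(I-W_r)\tau_r=\one$ gives $\sum_l\delta_l\bar a_{lr}\tau_{lr}=n$, so $\tau_{rr}\leq n/(\delta_r\bar a_{rr})$. By \eqref{eq:tri} and \eqref{eq:hbar} below,
\[
e^{-10}\bar h\leq\bar\tau\leq\bar h+n/\min_r(\delta_r\bar a_{rr}).
\]
On a ring with weights $1/3$, we have $\bar h=(n^2-1)/4$. With $\delta_p=1$ and one agent per cluster, $\bar\sigma=0$, and the threshold has order $\chi/(n^3\cL^2)$ for small $\chi/\cL$.

\section{Conclusions}
The algorithm of Pang and Hu needs no restriction on the heterogeneity of its step-sizes. In ill-conditioned games, their admissible size is governed by the mean delay of the network, and a local halving rule removes the need to know this size. Three questions remain open. Theorem~\ref{thm:sharp} requires $\chi/\cL$ to be small in terms of the network, and outside that range we have only the sufficient condition of Theorem~\ref{thm:explicit}. We have not determined the best dependence on the imbalance $\Gamma$. Finally, Theorem~\ref{thm:free} gives no explicit bound on the transient or on the final rate.

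\section*{APPENDIX}

\subsection*{A. Proof of Lemma~\ref{lem:delay}}
Let $X_t$ be the continuous-time Markov chain with generator $\bar A-I$ and stationary distribution $\nu$. Let $H_r$ be the hitting time of $r$, and put $h_{pr}=\mathbb E_pH_r$ and $\bar h=n^{-2}\sum_{p,r}h_{pr}$, with $h_{rr}=0$. Let $G_r(p,l)$ be the expected time spent at $l$ before $H_r$, starting from $p$. We use the following facts for $l\neq r$, which do not require reversibility \cite[Ch.~2]{AldousFill}:
\begin{equation}\label{eq:green}
G_r(p,l)\leq G_r(l,l)=\nu_l(h_{lr}+h_{rl}),\qquad G_r(l,l)\sum_{j\neq l}\bar a_{lj}\mathbb P_j(H_r<H_l)=1.
\end{equation}
Also $\sum_{l\neq r}G_r(p,l)\bar a_{lr}\leq1$, since this is the expected number of jumps into $r$ up to time $H_r$.

\textit{Step 1: delays and hitting times.} Fix $r$, and let $\Phi_t=\int_0^t\delta_{X_s}\bar a_{X_sr}\,ds$. Since $(I-W_r)^{-1}=\int_0^\infty e^{t(W_r-I)}dt$, the Feynman--Kac formula gives $\tau_{pr}=\mathbb E_p\int_0^\infty e^{-\Phi_t}dt$. As $\Phi_t\leq2t$, we get $\tau_{pr}\geq1/2$. The strong Markov property at $H_l$ gives
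\begin{equation}\label{eq:tri}
\tau_{pr}\leq h_{pl}+\tau_{lr},\qquad h_{pr}\leq h_{pl}+h_{lr}.
\end{equation}
Put $U_{pr}=\sum_{l\neq r}G_r(p,l)\bar a_{lr}h_{lr}$. By Fubini's theorem and the Markov property,
\[
\mathbb E_p\int_0^{H_r}\Phi_t\,dt=\sum_{l\neq r}G_r(p,l)\delta_l\bar a_{lr}h_{lr}\leq2U_{pr}.
\]
Integrating $e^{-\Phi_t}\geq e^{-s}(1+s-\Phi_t)$ up to $H_r$ yields
\begin{equation}\label{eq:tangent}
\tau_{pr}\geq e^{-s}\big((1+s)h_{pr}-2U_{pr}\big)\qquad\text{for all }s\geq0.
\end{equation}

\textit{Step 2: a bound on the row sums of $U$.} We claim that
\begin{equation}\label{eq:U}
\sum_rU_{pr}\leq5n\bar h\qquad\text{for every }p.
\end{equation}
Fix a state $o$, and put $c_l=h_{lo}+h_{ol}$. If $c_l\leq c_r$, then $h_{lr}\leq h_{lo}+h_{or}\leq c_r+h_{or}$.

If $c_l>c_r$, then $l\neq o$. Since $h_{ro}\geq\mathbb P_r(H_l<H_o)h_{lo}$, we have
\[
h_{lr}\leq c_r+h_{lo}-h_{ro}\leq c_r+h_{lo}\mathbb P_r(H_o<H_l).
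\]
In this case \eqref{eq:green} and \eqref{eq:tri} also give $G_r(p,l)\leq\nu_l(c_l+c_r)\leq2G_o(l,l)$.

Combining the two cases and using \eqref{eq:green} again,
\begin{align*}
\sum_rU_{pr}&\leq\sum_r(c_r+h_{or})+2\sum_{l\neq o}h_{lo}G_o(l,l)\sum_{r\neq l}\bar a_{lr}\mathbb P_r(H_o<H_l)\\
&=\sum_r(c_r+h_{or})+2\sum_lh_{lo}.
\end{align*}
Averaging over $o$ proves \eqref{eq:U}. Averaging \eqref{eq:tangent} over $p,r$ with $s=10$ now gives
\begin{equation}\label{eq:hbar}
\bar h\leq e^{10}\bar\tau.
\end{equation}

\textit{Step 3: proof of (a).} Fix $o$ again, and put $E_{pr}=h_{po}+\tau_{or}-\tau_{pr}$. By \eqref{eq:tri}, $0\leq E_{pr}\leq c_p$. By \eqref{eq:tangent} with $s=0$ and by \eqref{eq:tri}, $\tau_{pr}\geq h_{po}-h_{ro}-2U_{pr}$. Therefore, for every $p$,
\[
\sum_rE_{pr}\leq\Sigma_o:=\sum_r(\tau_{or}+h_{ro})+10n\bar h.
\]
It follows that $\|E\|_F^2\leq\Sigma_o\sum_pc_p$, and so $\|E\|_F\leq\frac12(\Sigma_o+\sum_pc_p)$.

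Choose $\alpha_p=\lfloor h_{po}\rfloor$ and $\beta_r=\tau_{or}$. Then $\|R\|_F\leq\|E\|_F+n$. The average of \eqref{eq:K} over $o$ is thus at most
\[
n\big(\tfrac32+\bar\sigma+\tfrac32\bar\tau+\tfrac{15}2\bar h\big)\leq8e^{10}n\cT,
\]
by \eqref{eq:hbar} and $\bar\tau\geq1/2$. Some $o$ satisfies this bound.

\textit{Step 4: proof of (b).} For $p,r$ on the same side of the split, average \eqref{eq:tri} over $l$ on the other side. This gives $\bar\tau\leq2h^\times+2\tau^\times$ and $\bar h\leq4h^\times$. Since $2|P||Q|\geq\vartheta n^2$, \eqref{eq:U} implies $U^\times\leq5\bar h/\vartheta\leq20h^\times/\vartheta$. Taking $s=40/\vartheta$ in \eqref{eq:tangent} gives $h^\times\leq e^{40/\vartheta}\tau^\times$, and (b) follows. \hfill\IEEEQED

\subsection*{B. Proof of Remark~\ref{rem:compare}}
Here $\bar\sigma_1,\bar\sigma_2,\varsigma_1,\varsigma_2,\underline C,\overline C,\iota$ and the $k_l$ are the constants of \cite{PangHu}. The contraction estimates in Lemmas~1 and 2 of that paper give
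\[
|[W_r^s\one]_j|\leq\sqrt n\,\bar\sigma_2^s\,\overline C/\underline C,\qquad \av_j|\kappa_{qj,s}|\leq\sqrt{n_M}\,\bar\sigma_1^s/\pmin.
\]
Put $\Psi=\overline C/[\underline C\,\pmin(1-\bar\sigma_1)(1-\bar\sigma_2)]$. At $\lambda=1$ we have $\Theta_2\leq2\Theta_1$, so $\Theta(1)\leq3\sqrt{nn_M}\,\Psi$.

Theorem~1 of \cite{PangHu} requires $\max_q\gamma_q<\gamma_3^*$, where
\[
(\gamma_3^*)^2\leq\frac{k_1k_{10}k_{16}}{2n^2k_5k_{11}k_{13}}\leq\frac{\chi^2}{54\,\pmax^2n^4n_M\cL^4\Psi^2}.
\]
The second inequality uses $k_{10}/\varsigma_1\leq(1-\bar\sigma_1)^2$, $k_{16}/\varsigma_2\leq(1-\bar\sigma_2)^2$, $\pmin\leq1$ and $\iota^2\sum_in_i^3\geq n_M^2\geq\pmax\,n_M$. Hence $\gamma_3^*\leq\chi/(\sqrt{6n}\,\pmax\,n\cL^2\Theta(1))$, as claimed. \hfill\IEEEQED

\end{document}
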